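\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,fullpage,hyperref}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\bC}{\mathbb C}\newcommand{\bR}{\mathbb R}\newcommand{\bZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}\newcommand{\cR}{\mathcal R}\newcommand{\cU}{\mathcal U}
\newcommand{\bfH}{\mathbf H}\newcommand{\bfA}{\mathbf A}
\newcommand{\fs}{\mathfrak s}\newcommand{\fk}{\mathfrak k}
\newcommand{\Waff}{W_{\mathrm{aff}}}
\newcommand{\isoarrow}{\stackrel{\sim}{\longrightarrow}}
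\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Irr}{Irr}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ev}{ev}\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ind}{ind}\DeclareMathOperator{\id}{id}

\begin{document}
\title{Reduction to finitely many unitary Bernstein blocks\\ via deformations of Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a connected reductive group over a nonarchimedean local field $F$. Each Bernstein block of $G(F)$ determines a direct summand of the full group $C^*$-algebra. We show that, as $F$ runs over all such fields and $G$ over all groups of bounded absolute rank, these summands fall into finitely many stable isomorphism classes. There is no condition on the depth, the residual characteristic or the ramification of $G$. Hence in each rank only finitely many categories of unitary representations, and finitely many unitary duals with their Fell topology and tempered part, occur in Bernstein blocks.

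The main step is an isomorphism between the full $C^*$-algebras of twisted affine Hecke algebras with different parameters. It exists whenever the logarithms of the parameters lie in the same facet of an explicit finite hyperplane arrangement, and it preserves the Plancherel measure up to a positive continuous density. We obtain it by constructing a connection on the family of Hecke algebras and integrating this connection inside a $C^*$-algebra.
\end{abstract}

\tableofcontents

\section{Introduction}

The theory of types describes a Bernstein block of a $p$-adic group by modules over a Hecke algebra. Adler, Fintzen, Mishra and Ohara (\cite{AFMOa,AFMOb}) proved that, under tameness assumptions, this algebra is isomorphic to one of depth zero and has the form
\[
\bC[\Omega,\mu]\ltimes\cH(\Waff,q).\tag{1.1}
\]
Nie (\cite{NieA,NieB}) has since constructed types with Hecke algebras of the form (1.1) for all groups in all residual characteristics. These results remove the depth from the description of a block, but they do not remove the field. The parameters $q_s$ change with the residue field, and the algebra (1.1) remembers them already in type $\widetilde A_2$ (\cite{Yan}). Thus a single root datum gives rise to infinitely many algebras. In this paper we show that for \emph{unitary} representations the field can be removed as well, up to a finite ambiguity that depends only on the rank.

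To state this precisely, let $F$ be a nonarchimedean local field and $G$ a connected reductive group over $F$. The full and the reduced $C^*$-algebra of $G(F)$ are direct sums of ideals $C^*(G)_\fs$ and $C^*_r(G)_\fs$, indexed by the inertial equivalence classes $\fs$. The representations of $C^*(G)_\fs$ are the unitary representations of $G(F)$ in the block $\fs$, and those that factor through $C^*_r(G)_\fs$ are the tempered ones. Let $\cK$ denote the compact operators on $\ell^2(\mathbb N)$.

\begin{thmA}[Theorem \ref{thm:finite}]
For every $n$ there is a finite list of surjections $A_i\to B_i$ of unital $C^*$-algebras with the following property. For every $F$, every $G$ of absolute rank at most $n$, and every $\fs$, there are an index $i$ and an isomorphism
\[
C^*(G)_\fs\otimes\cK\isoarrow A_i\otimes\cK
\quad\text{that induces}\quad
C^*_r(G)_\fs\otimes\cK\isoarrow B_i\otimes\cK .
\]
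\end{thmA}

Each $A_i$ is a quotient of the $C^*$-envelope of an algebra (1.1) whose parameters are integral powers of $2$. Determining the unitary duals of all $p$-adic groups of a given rank, block by block and with their topology, is thereby reduced to finitely many problems in which $F$ no longer appears. In particular, the number of isolated unitary representations in a block is bounded in terms of $n$, and only finitely many groups, all finitely generated, occur as $K_*(C^*(G)_\fs)$. See Corollaries \ref{cor:dual} and \ref{cor:K}.

Theorem A rests on the following result about Hecke algebras. We write $q_s=e^{k(s)}$, and we denote by $C^*(\cD,k)$ and $C^*_r(\cD,k)$ the full and the reduced $C^*$-algebra of (1.1), where $\cD$ records $\Waff$, $\Omega$ and $\mu$. Definition \ref{def:facet} divides the space of the functions $k$ into finitely many convex cones, called facets.

\begin{thmB}[Theorem \ref{thm:iso}]
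If $k_0$ and $k_1$ lie in the same facet, then there is an isomorphism $C^*(\cD,k_1)\isoarrow C^*(\cD,k_0)$. It induces an isomorphism of the reduced $C^*$-algebras, and it matches the canonical traces up to a positive invertible central element.
\end{thmB}

For example, the $C^*$-algebra of the Iwahori block of any split group is independent of $F$ up to stable isomorphism (Corollary \ref{cor:iwahori}). Appendix \ref{app} shows that Theorem B would be false without the condition on facets.

We outline the proof of Theorem B. An affine Hecke algebra sits inside the crossed product of the function field of a torus with the finite Weyl group, and this subalgebra is governed by finitely many translates of root hypertori. When $k$ moves along a segment in a facet, we construct an algebraic vector field that follows all of these hypertori at once. It induces a derivation of the family of Hecke algebras that lifts differentiation along the segment. In general such a derivation cannot be integrated to isomorphisms of algebras. However, we can make it compatible with the involution, and it then becomes a polynomial differential equation for self-adjoint generators in a $C^*$-algebra. The quadratic relations bound the norms of these generators, so the solution exists along the whole segment. To pass to Theorem A we also bound the order of the cocycle $\mu$, and we control which unitary modules come from unitary representations of $G(F)$. We need no information about the values of the parameters $q_s$.

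Some cases and shadows of Theorem B were known. Barbasch and Moy (\cite{BM89,BM93}) reduced unitarity in the Iwahori block of a split group to graded Hecke algebras, using Lusztig's theorems (\cite{Lus}). This shows that the \emph{set} of irreducible unitary representations in that block does not depend on $F$. Their transfer of unitarity was extended to further types in \cite{BC,Ciu}. For the Schwartz algebra, and hence for the reduced $C^*$-algebra, Solleveld (\cite{Sol}) constructed isomorphisms along the rays $q\mapsto q^\varepsilon$, building on \cite{Opd04}. Opdam and Solleveld (\cite{OS}) deformed discrete series in arbitrary directions of the parameter space. The reduced $C^*$-algebra of $G(F)$ is described in \cite{Ply,CC}. Theorem B concerns the full $C^*$-algebra, and it allows the ratios of the $k(s)$ to vary. The second feature is what yields finiteness when the parameters are unknown. The description of affine Hecke algebras through divisors on a torus goes back to \cite{Lus,GKV}, and integrating a connection to trivialize a family is the classical argument of Ehresmann and Moser. An analogous independence of $q$ for compact quantum groups is due to Giselsson (\cite{Gis}).

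Theorem A is a reduction and not a classification. We do not compute the spectra of the $A_i$, and we do not determine which members of our list occur. We also do not claim that a wild block is equivalent to one of depth zero.

\subsection*{Structure of the paper and guidance for the reader}
Section \ref{sec:conn} constructs the connection; its outcome is Proposition \ref{prop:conn}. Section \ref{sec:flow} uses only that proposition and proves Theorem B. Neither section involves $p$-adic groups. Section \ref{sec:groups} deduces Theorem A and can be read first by a reader who accepts Theorem B. It depends on the preprint \cite{NieB} through the statements collected in Theorem \ref{thm:Nie}.

\subsection*{Notation}
All representations are complex, and homomorphisms between unital algebras are unital. The absolute rank of $G$ is the dimension of its maximal tori. For a Levi subgroup $M$ we write $A_M$ for its maximal split central torus, $X^*(M)_F$ for its group of $F$-rational characters, and $\nu_M\colon M(F)\to\Hom(X^*(M)_F,\bZ)$ for the valuation map. We fix a bound $N(n)$ for the orders of the finite subgroups of $\GL_n(\bZ)$, which exists by Minkowski's theorem.

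\section{A connection on the family of affine Hecke algebras}\label{sec:conn}

\subsection{Hecke data}

By an affine Coxeter system $(\Waff,S)$ we mean a finite, possibly empty, product of irreducible affine Coxeter systems. Let $\fk$ be the vector space of functions $k\colon S\to\bR$ that agree on elements conjugate in $\Waff$. For $k\in\fk$ we put $q_s=e^{k(s)}$, and $q_w=q_{s_1}\cdots q_{s_l}$ for a reduced expression $w=s_1\cdots s_l$. The algebra $\cH(\Waff,k)$ is generated by elements $T_s$ subject to the braid relations and $(T_s-q_s)(T_s+1)=0$. It has the usual basis $(T_w)$.

\begin{definition}
A \emph{Hecke datum} $\cD$ consists of an affine Coxeter system $(\Waff,S)$, a finitely generated group $\Omega$ with a homomorphism $\Omega\to\Aut(\Waff,S)$, and a normalized $2$-cocycle $\mu\colon\Omega\times\Omega\to U(1)$. For $k\in\fk^\Omega$ we let
\[
\cH(\cD,k)=\bC[\Omega,\mu]\ltimes\cH(\Waff,k)
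\]
be the algebra with basis $T_wU_\omega$, in which $U_\omega U_{\omega'}=\mu(\omega,\omega')U_{\omega\omega'}$ and $U_\omega T_sU_\omega^{-1}=T_{\omega(s)}$.
\end{definition}

This algebra has an involution with $T_s^*=T_s$ and $U_\omega^*=U_\omega^{-1}$. It also has a trace $\tau_k$, which is $1$ on the identity and $0$ on all other basis elements. The basis is orthogonal for the form $\tau_k(b^*a)$, and this form is positive definite. In every $*$-representation on a pre-Hilbert space we have
\begin{equation}\label{eq:bound}
\|T_s\|\le\max(1,q_s),\qquad \|U_\omega\|=1 .
\end{equation}
Hence $\cH(\cD,k)$ has an enveloping $C^*$-algebra $C^*(\cD,k)$, and $\tau_k$ extends to a tracial state on it. The reduced algebra $C^*_r(\cD,k)$ is the quotient by the ideal $\{a\mid\tau_k(a^*a)=0\}$.

\subsection{The Bernstein presentation and the facets}

We write $\Waff=X\rtimes W_0$, where $X$ is the root lattice of a reduced root system $\Phi$ with Weyl group $W_0$. For a simple root $\alpha$ with reflection $s$ we put $s'=s$, unless $\langle X,\alpha^\vee\rangle\subseteq2\bZ$. In that case $s$ lies in a component of type $\widetilde C_m$ or $\widetilde A_1$, and we let $s'$ be the other end node of this component. We define linear forms on $\fk$ by
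\[
a_\alpha(k)=\tfrac12\bigl(k(s)+k(s')\bigr),\qquad b_\alpha(k)=\tfrac12\bigl(k(s)-k(s')\bigr),
\]
and extend them $W_0$-invariantly to all $\alpha\in\Phi$. Let $(\theta_x)_{x\in X}$ be the basis of $\bC[X]$, and set
\begin{equation}\label{eq:G}
\cG_\alpha=\frac{(\theta_{-\alpha}-e^{a_\alpha(k)})(\theta_{-\alpha}+e^{b_\alpha(k)})}{(\theta_{-\alpha}-1)(\theta_{-\alpha}+1)}\in\bC(X),
\end{equation}
where $\bC(X)$ is the fraction field of $\bC[X]$. We use the following standard facts (\cite[\S\S3, 5]{Lus}; see \cite[\S2]{Opd04} for real parameters). The algebra $\cH(\Waff,k)$ contains $\bC[X]$ and has the basis $\theta_xT_w$, where $x\in X$ and $w\in W_0$. Its center is $\bC[X]^{W_0}$. There is an embedding
\begin{equation}\label{eq:embed}
\cH(\Waff,k)\hookrightarrow\bC(X)\rtimes W_0,\qquad\theta_x\mapsto\theta_x,\quad T_{s_\alpha}+1\mapsto(s_\alpha+1)\,\cG_\alpha\quad(\alpha\text{ simple}),
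\end{equation}
which becomes an isomorphism after inverting the nonzero central elements. The change of basis between the $T_w$ and the $\theta_xT_w$ is given by universal Laurent polynomials in the $q_s^{1/2}$.

We now index the factors in \eqref{eq:G}. Let $I$ be the finite set of triples $i=(\alpha_i,\epsilon_i,\kappa_i)$ of the form
\[
(\alpha,1,a_\alpha),\quad(\alpha,-1,b_\alpha),\quad(\alpha,1,0),\quad(\alpha,-1,0)\qquad(\alpha\in\Phi).
\]
A \emph{circuit} is a minimal subset $C\subseteq I$ such that the family $(\alpha_i)_{i\in C}$ is linearly dependent. For each circuit we fix a nontrivial relation $\sum_{i\in C}m_i\alpha_i=0$ with $m_i\in\bZ$; it is unique up to a scalar. We put $\ell_C=\sum_{i\in C}m_i\kappa_i$, a linear form on $\fk$.

\begin{definition}\label{def:facet}
Two elements of $\fk$ lie in the same \emph{facet} if every $\ell_C$ has the same sign ($+$, $-$ or $0$) at both of them.
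\end{definition}

There are finitely many facets. Each is a convex cone defined by rational linear conditions. In particular, $k$ and $\varepsilon k$ lie in the same facet for all $\varepsilon>0$.

\subsection{Statement of the result}

For the rest of Sections \ref{sec:conn} and \ref{sec:flow} we fix a Hecke datum $\cD$ and two elements $k_0,k_1\in\fk^\Omega$ in the same facet. We put $\dot k=k_1-k_0$ and $k_t=k_0+t\dot k$ for $t\in[0,1]$. All $k_t$ lie in that facet.

Let $\cR$ be the ring of complex-valued real analytic functions on $[0,1]$. It is a domain, and its units are the functions without zeros. Let $\bfH$ be the $\cR$-algebra with basis $T_wU_\omega$ defined by the relations of $\cH(\cD,k)$, with $q_s$ now the function $t\mapsto e^{k_t(s)}$. Let $\bfH_{\mathrm{aff}}$ be the span of the $T_w$. An element $a\in\bfH$ has values $a(t)\in\cH(\cD,k_t)$. The involutions and traces of these algebras give an involution on $\bfH$ and a trace $\tau\colon\bfH\to\cR$.

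A \emph{connection} on an $\cR$-algebra is a $\bC$-linear derivation $D$ with $D(ra)=r'a+rD(a)$ for all $r\in\cR$.

\begin{proposition}\label{prop:conn}
There exist a connection $D$ on $\bfH$ and an element $z=z^*\in\bfH_{\mathrm{aff}}$, central in $\bfH$, with the following properties.
\begin{enumerate}[(1)]
\item $D(\bfH_{\mathrm{aff}})\subseteq\bfH_{\mathrm{aff}}$, and $D(U_\omega)=0$ for all $\omega\in\Omega$.
\item $D(a^*)=D(a)^*$ for all $a\in\bfH$.
\item $\tau(a)'=\tau\bigl(D(a)+za\bigr)$ for all $a\in\bfH$.
\end{enumerate}
\end{proposition}

The proof occupies the rest of this section.

\subsection{A vector field on the torus}

We write $\bfA=\cR[X]$, and $f_i=\theta_{\alpha_i}-\epsilon_ie^{\kappa_i(k_t)}\in\bfA$ for $i\in I$. The group $W_0$ permutes the $f_i$.

\begin{lemma}\label{lem:field}
There is a $W_0$-equivariant connection $\xi$ on $\bfA$ such that $\xi(f_i)\in f_i\bfA$ for all $i\in I$.
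\end{lemma}

\begin{proof}
We call a subset $J\subseteq I$ \emph{compatible} if $\ell_C$ vanishes on our facet for every circuit $C\subseteq J$.

Suppose that $J$ is not compatible. Then $J$ contains a circuit $C$ with $\ell_C(k_t)\ne0$ for all $t\in[0,1]$. Modulo the ideal generated by the $f_j$ with $j\in J$, we have
\[
1=\prod_{i\in C}\theta_{\alpha_i}^{m_i}\equiv\pm e^{\ell_C(k_t)} .
\]
The function $1\mp e^{\ell_C(k_t)}$ has no zeros. Hence these $f_j$ generate the unit ideal of $\bfA$.

Suppose that $J$ is compatible. The relations attached to circuits in $J$ span all linear relations among the $\alpha_j$ with $j\in J$, and $\ell_C(\dot k)=0$ for these circuits. So there is $v_J\in\Hom(X,\bR)$ with $v_J(\alpha_j)=\kappa_j(\dot k)$ for all $j\in J$. The formula
\[
\xi_J(r\theta_x)=\bigl(r'+v_J(x)r\bigr)\theta_x
\]
defines a connection on $\bfA$, and $\xi_J(f_j)=\kappa_j(\dot k)f_j$ for $j\in J$.

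For compatible $J$ we put $g_J=\prod_{i\notin J}f_i$. These elements generate the unit ideal. Indeed, if $\mathfrak m$ is a maximal ideal of $\bfA$, then $J=\{j\mid f_j\in\mathfrak m\}$ is compatible by the first step, and $g_J\notin\mathfrak m$. We choose $h_J\in\bfA$ with $\sum_Jh_Jg_J=1$. Then $\xi_0=\sum_Jh_Jg_J\xi_J$ is a connection. Each term of $\xi_0(f_i)$ is divisible by $f_i$: if $i\in J$, then $f_i$ divides $\xi_J(f_i)$, and otherwise it divides $g_J$. Since $W_0$ permutes the $f_i$, the average $\xi=|W_0|^{-1}\sum_{w}w\xi_0w^{-1}$ has the required properties.
\end{proof}

\subsection{The connection on the affine Hecke algebra}

Let $\mathbf K$ be the fraction field of $\bfA$. We regard the $\cG_\alpha$ as elements of $\mathbf K$, and we use \eqref{eq:embed} to regard $\bfH_{\mathrm{aff}}$ as a subalgebra of $\mathbf K\rtimes W_0$. The connection $\xi$ extends to $\mathbf K$. Since it is $W_0$-equivariant, the formula
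\[
D_0\Bigl(\sum_wh_ww\Bigr)=\sum_w\xi(h_w)w\qquad(h_w\in\mathbf K)
\]
defines a connection on $\mathbf K\rtimes W_0$.

\begin{lemma}\label{lem:preserve}
The connection $D_0$ preserves $\bfH_{\mathrm{aff}}$.
\end{lemma}

\begin{proof}
The algebra $\bfH_{\mathrm{aff}}$ is generated by $\bfA$ and the $T_{s_\alpha}$ for simple $\alpha$, and $D_0$ preserves $\bfA$. By \eqref{eq:G}, each $\cG_\alpha$ is a quotient of products of the $f_i$. So Lemma \ref{lem:field} gives $\xi(\cG_\alpha)/\cG_\alpha\in\bfA$. Therefore
\[
D_0(T_{s_\alpha})=(s_\alpha+1)\,\xi(\cG_\alpha)=(T_{s_\alpha}+1)\,\frac{\xi(\cG_\alpha)}{\cG_\alpha}\in\bfH_{\mathrm{aff}}.\qedhere
\]
\end{proof}

To compare $D_0$ with the trace, we recall a formula of Opdam (\cite{Opd03}; see \cite[(3.1)]{Opd04}). Let $\mathsf T=\Hom(X,\bC^\times)$, with maximal compact subgroup $\mathsf T_u$, and let $w_0$ be the longest element of $W_0$. Choose $\chi_0\in\Hom(X,\bR_{>0})$ such that $\chi_0(\alpha)$ is sufficiently small for all simple $\alpha$. One choice works for all $k_t$. For $h\in\cH(\Waff,k)$ let $h_1\in\bC(X)$ be the coefficient of $1\in W_0$ under \eqref{eq:embed}. Then
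\begin{equation}\label{eq:opdam}
\tau_k(h)=\int_{\chi_0\mathsf T_u}h_1(\chi)\,\varpi(\chi)\,d\chi,\qquad\text{where}\quad\varpi=q_{w_0}\prod_{\alpha\in\Phi}\cG_\alpha^{-1}
\end{equation}
and $d\chi$ is the invariant probability measure. In the references, $h_1(\chi)$ appears as $E_\chi(h)/E_\chi(1)$, where $E_\chi$ is a matrix coefficient of the principal series with $E_\chi(ahb)=a(\chi)b(\chi)E_\chi(h)$ for $a,b\in\bC[X]$. The two expressions agree, because a $\bC(X)$-bimodule map $\bC(X)\rtimes W_0\to\bC(X)$ vanishes on every $w\neq1$.

\begin{lemma}\label{lem:trace}
There is $z_0\in\bfA^{W_0}$ such that $\tau(h)'=\tau(D_0(h)+z_0h)$ for all $h\in\bfH_{\mathrm{aff}}$.
\end{lemma}

\begin{proof}
We write $\xi=\partial+\sum_j\eta_j\partial_j$. Here $\partial$ differentiates the coefficients with respect to $t$, the $\partial_j$ form a basis of the translation-invariant vector fields on $\mathsf T$, and $\eta_j\in\bfA$. The divergence $\dv\xi=\sum_j\partial_j(\eta_j)$ lies in $\bfA^{W_0}$, since $\xi$ and $\partial$ are $W_0$-equivariant. The element $\varpi\in\mathbf K$ is $W_0$-invariant, and $\xi(\varpi)/\varpi\in\bfA$ by Lemma \ref{lem:field}. Hence
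\[
z_0\coloneqq\xi(\varpi)/\varpi+\dv\xi\in\bfA^{W_0}.
\]
The denominator of $f=h_1\varpi$ is a product of the $f_i$, and these have no zeros on $\chi_0\mathsf T_u$. We may therefore differentiate \eqref{eq:opdam} under the integral sign and integrate by parts. This gives
\[
\tau(h)'=\int\partial f=\int\bigl(\xi(f)+f\dv\xi\bigr)=\int\bigl(\xi(h_1)+z_0h_1\bigr)\varpi .
\]
Since $\xi(h_1)+z_0h_1=(D_0(h)+z_0h)_1$, the lemma follows from \eqref{eq:opdam}.
\end{proof}

\subsection{Extension to the twisted algebra}

\begin{proof}[Proof of Proposition \ref{prop:conn}]
Consider the pairs $(D,z)$ consisting of a connection on $\bfH_{\mathrm{aff}}$ and a central element of $\bfH_{\mathrm{aff}}$ that satisfy the identity (3) on $\bfH_{\mathrm{aff}}$. They form a convex set, which is nonempty by Lemmas \ref{lem:preserve} and \ref{lem:trace}.

The image of $\Omega$ in $\Aut(\Waff,S)$ is finite. It acts on $\bfH_{\mathrm{aff}}$ by $\cR$-linear automorphisms that preserve $\tau$ and commute with the involution. So it acts on our set by $(D,z)\mapsto(\omega D\omega^{-1},\omega(z))$. Since $\tau(a^*)=\overline{\tau(a)}$, the set is also stable under $(D,z)\mapsto(D^*,z^*)$, where $D^*(a)=D(a^*)^*$. These two actions commute. By averaging we obtain a pair $(D,z)$ that is fixed by both.

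We extend $D$ by $D(hU_\omega)=D(h)U_\omega$ for $h\in\bfH_{\mathrm{aff}}$. Because $D$ commutes with $\Omega$, this is a connection on $\bfH$ that satisfies (1) and (2). Because $z$ is fixed by $\Omega$, it is central in $\bfH$. Finally, both sides of (3) vanish on $\bfH_{\mathrm{aff}}U_\omega$ for $\omega\ne1$.
\end{proof}

\section{Isomorphisms of $C^*$-algebras}\label{sec:flow}

We fix $(D,z)$ as in Proposition \ref{prop:conn}.

\subsection{Horizontal families}

\begin{definition}
Let $B$ be a unital $C^*$-algebra. A family of $*$-homomorphisms $\pi_t\colon\cH(\cD,k_t)\to B$, for $t\in[0,1]$, is \emph{horizontal} if for every $a\in\bfH$ the function $t\mapsto\pi_t(a(t))$ is continuously differentiable in norm, with
\[
\frac{d}{dt}\,\pi_t(a(t))=\pi_t\bigl(D(a)(t)\bigr).
\]
\end{definition}

\begin{proposition}\label{prop:flow}
Let $t_0\in[0,1]$. Every $*$-homomorphism $\pi\colon\cH(\cD,k_{t_0})\to B$ is the member at $t_0$ of a unique horizontal family.
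\end{proposition}

\begin{proof}
Let $\mathbf F$ be the $\cR$-algebra obtained from $\cR\otimes\bC[\Omega,\mu]$ by freely adjoining self-adjoint variables $Y_s$ for $s\in S$. The kernel of the surjection $\mathbf F\to\bfH$ with $Y_s\mapsto T_s$ is generated by finitely many elements $r_j$. These are the quadratic relations, the braid relations, and $U_\omega Y_sU_\omega^{-1}-Y_{\omega(s)}$ for $\omega$ in a finite generating set of $\Omega$.

The element $D(T_s)\in\bfH_{\mathrm{aff}}$ is self-adjoint. We lift it to a self-adjoint noncommutative polynomial $P_s$ in the variables $Y$ with coefficients in $\cR$. Let $\widetilde D$ be the connection on $\mathbf F$ with $\widetilde D(Y_s)=P_s$ and $\widetilde D(U_\omega)=0$. It lifts $D$, so it preserves the kernel of $\mathbf F\to\bfH$. Thus each $\widetilde D(r_j)$ is a finite sum of terms $u\,r_i\,v$ with $u,v\in\mathbf F$.

Consider the initial value problem
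\begin{equation}\label{eq:ode}
y_s'(t)=P_s\bigl(t,y(t)\bigr),\qquad y_s(t_0)=\pi(T_s)\qquad(s\in S)
\end{equation}
in the real Banach space of $S$-tuples of self-adjoint elements of $B$. The right-hand side is bounded and Lipschitz on bounded sets, uniformly in $t$. Hence there is a unique maximal solution. On its interval of existence let $\ev_t\colon\mathbf F\to B$ be the $*$-homomorphism that evaluates coefficients at $t$ and sends $Y_s\mapsto y_s(t)$ and $U_\omega\mapsto\pi(U_\omega)$. By the Leibniz rule,
\[
\frac{d}{dt}\ev_t(f)=\ev_t(\widetilde Df)\qquad(f\in\mathbf F).
\]
It follows that the functions $\ev_t(r_j)$ satisfy a homogeneous linear system of differential equations with continuous coefficients. They vanish at $t_0$, so they vanish identically. Thus $\ev_t$ factors through a $*$-homomorphism $\pi_t\colon\cH(\cD,k_t)\to B$.

By \eqref{eq:bound}, the solution $y(t)$ is bounded on its interval of existence. It therefore exists on all of $[0,1]$, and $(\pi_t)$ is a horizontal family. Conversely, in any horizontal family $\pi_t(U_\omega)$ is constant and the $\pi_t(T_s)$ solve \eqref{eq:ode}. This proves uniqueness.
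\end{proof}

Let $(\varphi_t)$ be the horizontal family with values in $C^*(\cD,k_0)$ for which $\varphi_0$ is the canonical map. We extend each $\varphi_t$ to $C^*(\cD,k_t)$.

\begin{corollary}\label{cor:iso}
For every $u\in[0,1]$, the map $\varphi_u\colon C^*(\cD,k_u)\to C^*(\cD,k_0)$ is an isomorphism.
\end{corollary}

\begin{proof}
Let $(\psi_t)$ be the horizontal family with values in $C^*(\cD,k_u)$ for which $\psi_u$ is the canonical map. The family $(\varphi_u\psi_t)_t$ is horizontal and agrees with $(\varphi_t)$ at $t=u$. By Proposition \ref{prop:flow} it agrees with $(\varphi_t)$ at $t=0$, that is, $\varphi_u\psi_0=\id$. In the same way, comparing $(\psi_0\varphi_t)_t$ with $(\psi_t)$ gives $\psi_0\varphi_u=\id$.
\end{proof}

\subsection{Compatibility with the trace}

By Corollary \ref{cor:iso}, the elements $\varphi_t(z(t))$ are central and self-adjoint in $C^*(\cD,k_0)$. Hence
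\[
g_t=\exp\int_0^t\varphi_u(z(u))\,du
\]
is central, positive and invertible, and $g_t'=\varphi_t(z(t))\,g_t$.

\begin{lemma}\label{lem:density}
We have $\tau_{k_t}(a)=\tau_{k_0}(\varphi_t(a)g_t)$ for all $t\in[0,1]$ and $a\in C^*(\cD,k_t)$.
\end{lemma}

\begin{proof}
For $a\in\bfH$ we put $\lambda_t(a)=\tau_{k_t}(a(t))-\tau_{k_0}(\varphi_t(a(t))g_t)$. Then $\lambda_0=0$. By Proposition \ref{prop:conn}(3) and horizontality,
\begin{equation}\label{eq:lambda}
\frac{d}{dt}\lambda_t(a)=\lambda_t\bigl(D(a)+za\bigr).
\end{equation}
By density, it suffices to show that $\lambda_t=0$ for all $t$.

We call $T_{s_1}\cdots T_{s_l}U_\omega$ a monomial of length $l$; the word need not be reduced. Choose $m\ge1$ such that $z$ and all $D(T_s)$ are $\cR$-linear combinations of products of at most $m$ generators $T_s$. Let $a$ be a monomial of length at most $L$. Then $D(a)+za$ is an $\cR$-linear combination of monomials of length at most $L+m$, and the supremum norms of the coefficients add up to at most $c_1(L+1)$. By \eqref{eq:bound} we also have $|\lambda_t(a)|\le c_0Q^L$. Here the constants $c_0,c_1,Q\ge1$ are independent of $a$, $L$ and $t$.

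Suppose that $\lambda_{t_0}=0$. Integrating \eqref{eq:lambda}, we obtain by induction on $N$ that
\[
|\lambda_t(a)|\le c_0\,Q^{L}\,\frac{\bigl(c_1Q^m|t-t_0|\bigr)^N}{N!}\prod_{j=0}^{N-1}(L+1+jm).
\]
If $mc_1Q^m|t-t_0|<1$, then the right-hand side tends to $0$ as $N\to\infty$, for every $L$. So $\lambda_t=0$ for these $t$. The length of this interval does not depend on $t_0$, and finitely many steps cover $[0,1]$.
\end{proof}

\begin{theorem}\label{thm:iso}
Let $\cD$ be a Hecke datum, and let $k_0,k_1\in\fk^\Omega$ lie in the same facet. Then there exist an isomorphism
\[
\varphi\colon C^*(\cD,k_1)\isoarrow C^*(\cD,k_0)
\]
and a positive invertible central element $g\in C^*(\cD,k_0)$ such that $\tau_{k_1}(a)=\tau_{k_0}(\varphi(a)g)$ for all $a$. The map $\varphi$ induces an isomorphism $C^*_r(\cD,k_1)\isoarrow C^*_r(\cD,k_0)$.
\end{theorem}

\begin{proof}
We take $\varphi=\varphi_1$ and $g=g_1$, and apply Corollary \ref{cor:iso} and Lemma \ref{lem:density}. Since $g$ is central, positive and invertible, we have $\tau_{k_1}(a^*a)=0$ if and only if $\tau_{k_0}(\varphi(a)^*\varphi(a))=0$. This gives the last claim.
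\end{proof}

\section{The $C^*$-algebras of Bernstein blocks}\label{sec:groups}

In this section $F$ is any nonarchimedean local field, $G$ is a connected reductive group over $F$ of absolute rank at most $n$, and $\fs=[M,\rho]$ is an inertial equivalence class. We write $\cH(G)=C_c^\infty(G(F))$, with the involution $f^*(x)=\overline{f(x^{-1})}$. Let $\cH(G)_\fs$ be its summand for $\fs$ in the Bernstein decomposition (\cite{Ber}). The algebras $C^*(G)_\fs$ and $C^*_r(G)_\fs$ are the closures of $\cH(G)_\fs$ in the full and in the reduced group $C^*$-algebra.

\subsection{Types and their Hecke algebras}

We recall what we need from \cite[Theorem 1.1, \S\S1.3, 2.3, 5.3, and Propositions 4.1 and 5.2]{NieB}. That paper builds on \cite{NieA} and follows the method of \cite{AFMOa}.

\begin{theorem}[Nie]\label{thm:Nie}
There exist an $\fs$-type $(J,\lambda)$ in $G(F)$ and an $[M,\rho]$-type $(J_M,\lambda_M)$ in $M(F)$ with the following properties.
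\begin{enumerate}[(1)]
\item The Hecke algebra of $(J,\lambda)$ is isomorphic to an algebra $\bC[\Omega,\mu]\ltimes\cH(\Waff,q)$ with $\Omega$-invariant parameters $q_s$. The basis elements $T_wU_\omega$ are invertible, each is supported on a single $J$-double coset, and these double cosets are pairwise distinct.
\item The group $\Waff\rtimes\Omega$ acts faithfully on an affine space under $X_*(A_M)\otimes\bR$, and it contains a full lattice of translations with finite index.
\item For every parabolic subgroup $P$ with Levi factor $M$ and every smooth representation $V$ of $G(F)$, we have $\Hom_J(\lambda,V)\simeq\Hom_{J_M}(\lambda_M,r_PV)$, where $r_P$ is the Jacquet functor.
\item The Hecke algebra of $(J_M,\lambda_M)$ is a twisted group algebra of a lattice $L$ with $\nu_M(A_M(F))\subseteq L\subseteq\nu_M(M(F))$. Its basis elements are supported on the corresponding cosets of $J_M$.
\end{enumerate}
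\end{theorem}

Fix a unit vector $v$ in $\lambda$. Let $e\in\cH(G)$ be the self-adjoint idempotent that is supported on $J$ and is there a positive multiple of $j\mapsto\langle\lambda(j^{-1})v,v\rangle$. We put $\cH_\fs=e\cH(G)e$. Since $(J,\lambda)$ is a type, we have $\cH(G)_\fs=\cH(G)e\cH(G)$. The functor $V\mapsto eV\simeq\Hom_J(\lambda,V)$ is an equivalence from the block $\fs$ to the category of $\cH_\fs$-modules, with quasi-inverse $\cH(G)e\otimes_{\cH_\fs}-$ (\cite[\S\S3, 4]{BK}).

\begin{lemma}\label{lem:star}
There exist a Hecke datum $\cD$, an element $k\in\fk^\Omega$ and a $*$-isomorphism $\cH_\fs\simeq\cH(\cD,k)$ under which the functional $f\mapsto f(1)/e(1)$ corresponds to $\tau_k$.
\end{lemma}

\begin{proof}
The algebra $\cH_\fs$ is the opposite of the endomorphism algebra of $\ind_J^{G(F)}\lambda$. Passing to the opposite of the algebra in Theorem \ref{thm:Nie}(1) only replaces $\mu$ by $\mu^{-1}$. So $\cH_\fs$ has a basis $b_x=T_wU_\omega$, indexed by $x=w\omega\in\Waff\rtimes\Omega$, with the properties stated there. For the moment we only assume $q_s\in\bC^\times$.

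The functional $\tau(f)=f(1)/e(1)$ vanishes on $b_x$ for $x\neq1$, and $\tau(f^*f)>0$ for $f\ne0$. The involution permutes the double cosets, hence the lines $\bC b_x$. The defining relations give $\tau(b_yb_x)=0$ unless $y=x^{-1}$. Therefore $b_x^*\in\bC^\times b_{x^{-1}}$.

Write $T_s^*=cT_s$. Then $|c|=1$, and $cq_s=\tau(T_s^*T_s)>0$. So $\overline{q_s}=c|q_s|$. Applying the involution to $T_s^2=(q_s-1)T_s+q_s$ and comparing the coefficients of $T_s$ gives $c(q_s-1)=\overline{q_s}-1$. This says that $|q_s|-c=c|q_s|-1$. Hence $c=1$ and $q_s>0$.

Finally, $U_\omega^*U_\omega$ is a positive scalar. After rescaling, all $U_\omega$ are unitary, and then $\mu$ takes values in $U(1)$.
\end{proof}

\subsection{Finiteness of the Hecke data}

We put $d(n)=N(n)^{n+1}$.

\begin{lemma}\label{lem:dim}
Every simple $\cH_\fs$-module has dimension at most $d(n)$.
\end{lemma}

\begin{proof}
We first bound the index $\iota$ of $\nu_M(A_M(F))$ in $\nu_M(M(F))$. It is at most the index of $X^*(M)_F$ in $X^*(A_M)$. Let $T$ be a maximal torus of $M$ defined over $F$. Let $\Theta\subseteq\GL(X^*(T))$ be the finite group generated by the absolute Weyl group of $M$ and the image of the Galois group. Given a character $\chi$ of $A_M$, extend it to $\widetilde\chi\in X^*(T)$. Then $\sum_{\vartheta\in\Theta}\vartheta\widetilde\chi$ is $\Theta$-invariant, so it extends to an $F$-rational character of $M$. Its restriction to $A_M$ is $|\Theta|\chi$. Hence $\iota\le N(n)^n$.

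The group $A_M(F)$ acts on $\ind_{J_M}^{M(F)}\lambda_M$ by central endomorphisms. By Theorem \ref{thm:Nie}(4), the Hecke algebra of $(J_M,\lambda_M)$ is therefore spanned by at most $\iota$ elements over its center. So $\lambda_M$ has multiplicity at most $\iota$ in every irreducible representation of $M(F)$.

Now let $V$ be irreducible in the block $\fs$. By the geometric lemma, the length of $r_PV$ is at most the order of $N_G(M)(F)/M(F)$. This group acts faithfully on $X_*(A_M)$, so its order is at most $N(n)$. Theorem \ref{thm:Nie}(3) now gives $\dim eV\le N(n)\,\iota\le d(n)$.
\end{proof}

\begin{proposition}\label{prop:data}
The Hecke datum in Lemma \ref{lem:star} can be chosen from a finite list that depends only on $n$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:Nie}(2), the group $W=\Waff\rtimes\Omega$ is crystallographic of dimension at most $n$. By Bieberbach's theorem there are finitely many such groups up to isomorphism, and each has finitely many conjugacy classes of involutions. The normal subgroup $\Waff$ is generated by a union of such classes. Hence there are finitely many possibilities for $\Omega\simeq W/\Waff$. The translation lattice of $\Waff$ has rank at most $n$, so there are finitely many possibilities for $(\Waff,S)$. There are then finitely many homomorphisms from $\Omega$ to the finite group $\Aut(\Waff,S)$.

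It remains to bound the class of $\mu$. The assignment $T_s\mapsto q_s$, $U_\omega\mapsto U_\omega$ makes $\bC[\Omega,\mu]$ a quotient of $\cH_\fs$. By Lemma \ref{lem:dim}, this quotient has a nonzero module of some dimension $d\le d(n)$. Taking determinants shows that $\mu^d$ is a coboundary. So the class of $\mu$ in
\[
H^2(\Omega,U(1))\simeq\Hom(H_2(\Omega,\bZ),U(1))
\]
is killed by $d(n)!$. Since $\Omega$ is finitely generated and virtually abelian, $H_2(\Omega,\bZ)$ is finitely generated. Hence there are only finitely many such classes. Replacing $\mu$ by a cohomologous cocycle with values in $U(1)$ changes neither the $*$-algebra nor its trace.
\end{proof}

\subsection{The unitary modules that come from $G(F)$}

For a unital $C^*$-algebra $B$, let $\Irr_d(B)$ be the space of irreducible $*$-homomorphisms $B\to M_d(\bC)$, with the topology of pointwise convergence. For $B=C^*(\cD,k)$, evaluation on generators identifies it with a semialgebraic subset of a power of $M_d(\bC)$. Indeed, the relations are polynomial equations, and irreducibility is a Zariski open condition by Burnside's theorem. In particular this space has finitely many connected components (\cite[Chapter 2]{BCR}).

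We identify $\cH_\fs$ with $\cH(\cD,k)$ by Lemma \ref{lem:star}. Let $\cU_d\subseteq\Irr_d(C^*(\cD,k))$ be the set of those $\pi$ for which the irreducible representation $V_\pi=\cH(G)e\otimes_{\cH_\fs}\pi$ of $G(F)$ is unitarizable.

\begin{lemma}\label{lem:clopen}
The set $\cU_d$ is a union of connected components of $\Irr_d(C^*(\cD,k))$.
\end{lemma}

\begin{proof}
The formula $\langle a\otimes v,b\otimes w\rangle=\langle\pi(b^*a)v,w\rangle$ defines an invariant Hermitian form on $V_\pi$, which is positive definite on $eV_\pi$. Since $V_\pi$ is irreducible, this form is nondegenerate, and every invariant Hermitian form is a real multiple of it. So $\pi\in\cU_d$ if and only if the form is positive definite on $V_\pi^K$ for every compact open subgroup $K$. It suffices to show that, for fixed $K$, its signature on $V_\pi^K$ is a locally constant function of $\pi$.

Let $e_K$ be the idempotent attached to $K$. Its component in $\cH(G)_\fs$ has the form $\sum_ib_iec_i$ with $b_i,c_i\in\cH(G)$. Put $a_i=e_Kb_ie$. Every $x\in e_K\cH(G)e$ satisfies $x=\sum_ia_i\cdot ec_ix$, and $ec_ix\in\cH_\fs$. Hence $e_K\cH(G)e$ is a finitely generated projective right $\cH_\fs$-module, with generators $a_i$. It follows that $\dim V_\pi^K$ is the rank of $\pi(p)$ for a fixed idempotent matrix $p$ over $\cH_\fs$. So this dimension is locally constant.

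The vectors $a_i\otimes v$ span $V_\pi^K$, and their Gram matrix is the block matrix $(\pi(a_j^*a_i))$. It depends continuously on $\pi$. Its rank is $\dim V^K_\pi$, because the form is nondegenerate on $V_\pi^K$. A continuous family of Hermitian matrices of constant rank has locally constant signature.
\end{proof}

\begin{lemma}\label{lem:corner}
The corner $eC^*(G)_\fs e$ is the quotient of $C^*(\cD,k)$ by the intersection of the kernels of all $\pi\in\bigcup_{d\le d(n)}\cU_d$. The corner $eC^*_r(G)_\fs e$ is $C^*_r(\cD,k)$.
\end{lemma}

\begin{proof}
Both corners contain $\cH_\fs$ as a dense $*$-subalgebra. The norm of $f\in\cH_\fs$ in $C^*(G)_\fs$ is the supremum of its norms on the spaces $eV$, where $V$ runs over the irreducible unitary representations in the block. These representations are admissible. By Lemma \ref{lem:dim}, the modules $eV$ are therefore precisely the members of the sets $\cU_d$ with $d\le d(n)$. This proves the first claim.

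The functional $f\mapsto f(1)/e(1)$ extends to a faithful tracial state on the reduced corner. This gives the second claim (compare \cite{BHK}).
\end{proof}

\subsection{Application: Reduction to finitely many blocks}

\begin{theorem}\label{thm:finite}
For every $n$ there is a finite list of surjections $A_i\to B_i$ of unital $C^*$-algebras such that, for all $F$, all $G$ of absolute rank at most $n$, and all $\fs$, the surjection
\[
eC^*(G)_\fs e\longrightarrow eC^*_r(G)_\fs e
\]
is isomorphic to one of them. For such an index $i$, there is an isomorphism $C^*(G)_\fs\otimes\cK\isoarrow A_i\otimes\cK$ that induces $C^*_r(G)_\fs\otimes\cK\isoarrow B_i\otimes\cK$.
\end{theorem}

\begin{proof}
We make the following choices, each in finitely many ways.
\begin{itemize}
\item We choose a Hecke datum $\cD$ from the list in Proposition \ref{prop:data}.
\item We choose a facet that meets $\fk^\Omega$, and fix once and for all a point $k_0$ of the intersection. This intersection is a rational cone, so we can arrange that all $e^{k_0(s)}$ are integral powers of $2$.
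\item We choose a union $\cU$ of connected components of $\bigsqcup_{d\le d(n)}\Irr_d(C^*(\cD,k_0))$ such that the ideal $\mathcal I=\bigcap_{\pi\in\cU}\ker\pi$ maps to zero in $C^*_r(\cD,k_0)$.
\end{itemize}
Our list consists of the resulting surjections $C^*(\cD,k_0)/\mathcal I\to C^*_r(\cD,k_0)$.

Given $F$, $G$ and $\fs$, we have $\cH_\fs\simeq\cH(\cD,k)$ with $\cD$ in the list. Let $k_0$ be the chosen point in the facet of $k$. Theorem \ref{thm:iso} provides an isomorphism $C^*(\cD,k)\simeq C^*(\cD,k_0)$ that is compatible with the reduced quotients. It induces homeomorphisms between the spaces $\Irr_d$. By Lemma \ref{lem:clopen}, it carries $\bigcup_{d\le d(n)}\cU_d$ to a union of connected components. The first claim now follows from Lemma \ref{lem:corner}.

The projection $e$ is full in the separable $C^*$-algebra $C^*(G)_\fs$. By \cite[Lemma 2.5]{Bro}, there is a multiplier $u$ of $C^*(G)_\fs\otimes\cK$ with $u^*u=1$ and $uu^*=e\otimes1$. The map $x\mapsto uxu^*$ is an isomorphism onto $eC^*(G)_\fs e\otimes\cK$. It carries each closed ideal onto its corner, so it descends to the reduced quotients.
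\end{proof}

\begin{corollary}\label{cor:dual}
The Bernstein blocks of all groups of absolute rank at most $n$, over all nonarchimedean local fields, can be divided into finitely many classes such that any two blocks in the same class satisfy the following.
\begin{enumerate}[(1)]
\item Their categories of unitary representations are equivalent.
\item This equivalence induces a homeomorphism of their unitary duals, which matches the tempered duals and matches the Plancherel measures up to a positive continuous density.
\end{enumerate}
Moreover, the number of connected components of the unitary dual of a block, and in particular the number of its isolated points, is bounded in terms of $n$.
\end{corollary}

\begin{proof}
We divide the blocks according to the three choices in the proof of Theorem \ref{thm:finite}. Stably isomorphic $C^*$-algebras have equivalent categories of representations and homeomorphic spectra. The Plancherel measure of a block is a constant multiple of the measure that decomposes $\tau_k$ into irreducible characters (\cite{BHK}). The central element $g$ of Theorem \ref{thm:iso} defines a positive continuous function on the spectrum, and this gives the density. Finally, the unitary dual of the block is a continuous image of $\cU$, which has finitely many connected components.
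\end{proof}

\begin{corollary}\label{cor:K}
The groups $K_0(C^*(G)_\fs)$ and $K_1(C^*(G)_\fs)$ are finitely generated. Up to isomorphism, they belong to a finite list that depends only on $n$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:finite}, it suffices to show that $K_*(A)$ is finitely generated for $A=eC^*(G)_\fs e$. The algebra $\cH_\fs$ is a finitely generated module over its center (\cite{Ber}). So the irreducible representations of $A$ are finite dimensional, and $\Irr_d(A)=\cU_d$. Filtering by the dimension $d\le d(n)$ gives a finite chain of ideals in $A$ with $d$-homogeneous subquotients. By \cite{Fel}, such a subquotient is the algebra of $C_0$-sections of a locally trivial bundle of matrix algebras over $\cU_d/PU(d)$.

The invariant polynomials of $PU(d)$ identify this orbit space with a semialgebraic set. It is therefore homeomorphic to a finite union of open simplices of a simplicial complex (\cite[Chapter 9]{BCR}). Filtering by the dimension of the simplices, we obtain a finite chain of ideals in $A$ whose subquotients are finite sums of algebras $C_0(\bR^j)\otimes M_d(\bC)$. The claim follows from the six-term exact sequence.
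\end{proof}

We say that a type \emph{preserves unitarity} if $\cU_d=\Irr_d(C^*(\cD,k))$ for all $d$. This holds for the trivial representation of an Iwahori subgroup of a split group (\cite{BM89,BM93,Ciu}), and for many other types (\cite{BC,Ciu}). For such types the third choice in the proof of Theorem \ref{thm:finite} disappears.

\begin{corollary}\label{cor:iwahori}
Let $\fs$ and $\fs'$ be blocks of groups $G$ and $G'$ over fields $F$ and $F'$. Suppose that they have types that preserve unitarity, and that the Hecke algebras of these types are $*$-isomorphic to $\cH(\cD,k)$ and $\cH(\cD,k')$, with $k$ and $k'$ in the same facet. Then $C^*(G)_\fs\otimes\cK\simeq C^*(G')_{\fs'}\otimes\cK$.

In particular, the full $C^*$-algebra of the Iwahori block of a split group depends, up to stable isomorphism, only on the root datum and not on the field.
\end{corollary}

\begin{proof}
As in the previous proof, all irreducible representations of $C^*(\cD,k)$ are finite dimensional. So the argument of Lemma \ref{lem:corner} gives $eC^*(G)_\fs e=C^*(\cD,k)$, and similarly for $\fs'$. We conclude by Theorem \ref{thm:iso} and \cite{Bro}.

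For the Iwahori block of a split group, $\cD$ depends only on the root datum, and $k$ is the constant function $\log q_F$, where $q_F$ is the cardinality of the residue field (\cite{IM}). All positive constant functions lie in one facet.
\end{proof}

\appendix
\section{Appendix}
\subsection{The condition on facets is necessary}\label{app}

Let $\Waff$ be of type $\widetilde A_1$ with $S=\{s,s'\}$, and let $\Omega=1$. The facets are cut out by the four lines $k(s)=0$, $k(s')=0$ and $k(s)=\pm k(s')$. We assume that $q_s,q_{s'}>1$.

The algebra $\cH(\Waff,k)$ has four characters $\sigma$, given by $\sigma(T_s)\in\{q_s,-1\}$ and $\sigma(T_{s'})\in\{q_{s'},-1\}$. Up to a scalar, the only formal eigenvector for $\sigma$ in the regular representation is $\sum_w\sigma(T_w)q_w^{-1}T_w$. Its squared norm is $\sum_w\sigma(T_w)^2q_w^{-1}$. So $\sigma$ is a subrepresentation of the regular representation if and only if
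\[
\sigma(T_s)^2\,\sigma(T_{s'})^2<q_sq_{s'} .
\]
Exactly one character satisfies this when $q_s=q_{s'}$, and exactly two do when $q_s\neq q_{s'}$.

An isomorphism as in Theorem \ref{thm:iso} matches the regular representations, because multiplying a trace by a positive invertible central element does not change the class of its GNS representation. Hence there is no such isomorphism between a point on the line $k(s)=k(s')$ and a point off it. Both cases arise from $p$-adic groups, for instance from the Iwahori blocks of $\mathrm{SL}_2$ and of the unramified group $\mathrm{SU}_3$.

\end{document}
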